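\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sS}{\mathscr S}
\newcommand{\sF}{\mathscr F}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Approximate continuity and support theorems for stochastic differential equations with general oblique reflection}
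\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove approximate continuity and the support theorem for stochastic differential equations reflected in an arbitrary closed set along a closed field of pointed convex cones. The geometric conditions of Ren and Wu are replaced by uniqueness assumptions. Approximate continuity holds at a Cameron--Martin path as soon as the Skorohod problem with constant input and the equation controlled by that path are uniquely solvable. The support theorem uses in addition uniqueness in law. Under a local oscillation inequality both results hold in every modulus norm weaker than L\'evy's, and so in H\"older norms. They apply to oblique reflection in domains with corners. Counterexamples show that neither pointedness nor any of the three uniqueness assumptions can be omitted.
\end{abstract}

\section{Introduction}

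Stroock and Varadhan \cite{SV} showed that the support of a diffusion is the closure of the trajectories obtained on replacing the Brownian motion by a smooth control. One inclusion comes from Wong--Zakai approximation. The other comes from approximate continuity: if the Brownian path is conditioned to lie in a thin tube around a control, then the diffusion is close to the controlled trajectory with high probability. H\"older versions of the support theorem are due to Ben Arous, Gradinaru and Ledoux \cite{BGL} and to Millet and Sanz-Sol\'e \cite{MS}.

For reflected diffusions, smooth domains were treated by Doss and Priouret \cite{DP} and normal reflection in convex domains by Ren and Xu \cite{RX}. For normal reflection in the nonsmooth domains of Lions and Sznitman \cite{LS} and Saisho \cite{Sa}, Wong--Zakai theorems were obtained in \cite{ES,AS,Zh,A1}. Ren and Wu \cite{RW} proved approximate continuity in the uniform norm at smooth controls, assuming an exterior sphere inequality and the existence of a function that increases along all inward normals. Under four conditions (A)--(D) on the domain they also described the support in H\"older norm. Aida \cite{A2} reduced these four to Saisho's conditions (A) and (B), by showing that the solution is continuous at smooth rough paths. Together with \cite{FLS}, his argument also gives approximate continuity at smooth controls in such domains.

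The proofs in \cite{RW} depend on the exterior sphere inequality. The abstract framework of \cite{A2} requires a single-valued continuous Skorohod map with a linear bound on the variation of the reflection term. We know of no approximate continuity or support theorem for oblique reflection in nonsmooth curved domains, such as those of Dupuis and Ishii \cite{DI93}.

Here we show that neither structure is needed. Theorem \ref{main} applies to every weak solution and assumes only that the cones of reflection are pointed and that constant inputs are not moved by the reflection. It says that the conditioned solution concentrates on the set of controlled trajectories, provided these do not explode. This is approximate continuity whenever that set is a single point. Theorem \ref{support} identifies the support. One might hope that both conclusions hold for every well-posed reflected equation. We show that this is false, and that each hypothesis is needed. For normal reflection under the exterior sphere condition, our hypotheses on the domain hold whenever reflected Brownian motion can be started from every boundary point.

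We now fix the setting. Let $T>0$, let $G\subset\R^d$ be closed and let $x_0\in G$. To each $p\in G$ is attached a closed convex cone $\Gamma(p)$ of directions of reflection, usually $\{0\}$ at interior points. We always assume that $\{(p,v):p\in G,\ v\in\Gamma(p)\}$ is closed. A pair $(x,k)$ of continuous paths on a compact interval \emph{solves the Skorohod problem with input $y=x-k$} if $x$ takes values in $G$, $k$ has bounded variation, and
\[
\frac{\mathrm dk}{\mathrm d|k|}(t)\in\Gamma(x_t)\qquad\text{for $\mathrm d|k|$-a.e. }t .
\]
Here $|k|^s_t$ is the variation on $[s,t]$ and $|k|_t=|k|^0_t$. We also write $\|y\|_t=\sup_{s\le t}|y_s|$ and $\|y\|_{[s,t]}=\sup_{u,u'\in[s,t]}|y_u-y_{u'}|$.

Let $\sigma=(\sigma_1,\dots,\sigma_m)$ be $C^1$ vector fields on $\R^d$ and let $b$ be a continuous one. We study
\begin{equation}\label{sde}
X_t=x_0+\int_0^t\sigma(X_s)\circ\mathrm dw_s+\int_0^tb(X_s)\dd s+K_t,\qquad 0\le t\le T,
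\end{equation}
understood as the It\^o equation with drift $\tilde b=b+\frac12D\sigma_j\sigma_j$. Here $D\sigma_k\sigma_j$ is the derivative of $\sigma_k$ along $\sigma_j$. A solution is a continuous adapted triple $(w,X,K)$ on some filtered probability space $(\Omega,\sF,(\sF_t),\bP)$, such that $w$ is an $m$-dimensional $(\sF_t)$-Brownian motion, $K_0=0$, and $(X,K)$ solves the Skorohod problem and satisfies \eqref{sde}.

Let $\cH$ be the Cameron--Martin space on $[0,T]$. For $h\in\cH$ the controlled equation is the Skorohod problem
\begin{equation}\label{skel}
z_t=x_0+\int_0^t\bigl(b(z_s)+\sigma(z_s)\dot h_s\bigr)\dd s+\psi_t,\qquad\psi_0=0 .
\end{equation}
Let $\cZ(h)$ be the set of its solutions $(z,\psi)$ on $[0,T]$. We call $h$ \emph{nonexplosive} if there is $R$ such that $\|z\|_t<R$ for every solution on every subinterval $[0,t]$. We call $h$ \emph{regular} if there is a solution $(Z(h),\psi(h))$ on $[0,T]$ of which every solution on a subinterval $[0,t]$ is a restriction. Regular controls are nonexplosive, and so are all controls when $G$ is compact.

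Let $\ell(r)=\sqrt{r\log(eT/r)}$ be L\'evy's modulus. For a positive nondecreasing function $\rho$ on $(0,T]$ put
\[
[f]_\rho=\sup_{s<t}\frac{|f_t-f_s|}{\rho(t-s)},\qquad\|f\|_\rho=\|f\|_T+[f]_\rho .
\]
We call $\rho$ a \emph{weak modulus} if $\ell(r)/\rho(r)\to0$ as $r\downarrow0$. Examples are $\rho(r)=r^\alpha$ with $\alpha<\frac12$, and $\rho\equiv1$, which gives the uniform topology. For every $r\in(0,T]$,
\begin{equation}\label{interp}
[f]_\rho\le[f]_\ell\sup_{u\le r}\frac{\ell(u)}{\rho(u)}+\frac{2\|f\|_T}{\rho(r)} .
\end{equation}
So for a weak modulus, uniform convergence with $[\,\cdot\,]_\ell$ bounded implies convergence in $\|\cdot\|_\rho$. Hence the $\|\cdot\|_\rho$-closure $\W_\rho$ of $\{f:[f]_\ell<\infty\}$ is a separable Banach space.

Section \ref{sec2} proves approximate continuity and Section \ref{sec3} the support theorem. Section \ref{sec4} verifies the hypotheses for normal and oblique reflection and deduces a maximum principle. The counterexamples are in Section \ref{sec5}.

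Repeated indices of vector components are summed, and $B_R$ is the closed ball of radius $R$ about the origin. Constants $C$, and those implied by $O(\cdot)$, are deterministic and independent of the parameters $\delta$ and $n$.

\section{Approximate continuity}\label{sec2}

We work under the following two conditions.
\begin{itemize}
\item[(R1)] No cone $\Gamma(p)$ contains a line.
\item[(R2)] If $(x,k)$ solves the Skorohod problem with a constant input, then $k$ is constant.
\end{itemize}
For norms stronger than the uniform one we use a third.
\begin{itemize}
\item[(R3)] For each compact $F\subset G$ there are $c,\eta>0$ such that $|k|^s_t\le c\|y\|_{[s,t]}$ for every solution on $[s,t]$ with $x_s\in F$ and $\|y\|_{[s,t]}\le\eta$.
\end{itemize}
Condition (R3) clearly implies (R2). It also implies (R1): if $\pm v\in\Gamma(p)$, take $x\equiv p$ and let $k$ oscillate quickly along $v$ with small amplitude. We say that $\rho$ is \emph{allowed} if $\rho\equiv1$, or if (R3) holds and $\rho$ is any weak modulus.

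Under (R1), for each $p$ there is a vector whose inner product with every unit vector of $\Gamma(p)$ exceeds $1$. Since the graph of $\Gamma$ is closed, the same vector works at all points near $p$. By compactness, each compact $F\subset G$ has constants $r_F,c_F>0$ such that solutions of the Skorohod problem satisfy
\begin{equation}\label{cone}
|k|^s_t\le c_F|k_t-k_s|\qquad\text{if }x_s\in F\text{ and }\sup_{s\le u\le t}|x_u-x_s|\le r_F .
\end{equation}

We begin with four deterministic lemmas. The first is a standard closure property; compare \cite{Co,KW}.

\begin{lemma}\label{closed}
Let $x^n:[0,t]\to G$ be Borel and let $k^n$ be continuous, with $\sup_n|k^n|_t<\infty$ and $\mathrm dk^n/\mathrm d|k^n|\in\Gamma(x^n)$ a.e. If $(x^n,k^n)$ converges uniformly to a continuous pair $(x,k)$, then $(x,k)$ solves the Skorohod problem.
\end{lemma}

\begin{proof}
The limit $k$ has bounded variation. Along a subsequence, $\mathrm d|k^n|$ converges weakly to a measure $\mu$. For $q\in\R^d$ the function $H(p,q)=\max\{q\cdot v:v\in\Gamma(p),|v|\le1\}$ is bounded and upper semicontinuous in $p$. The images of $\mathrm d|k^n|$ under $s\mapsto(s,x^n_s)$ converge weakly to the image of $\mu$ under $s\mapsto(s,x_s)$. So for continuous $\phi\ge0$,
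\[
\int\phi\,q\cdot\mathrm dk\le\limsup_n\int\phi\,H(x^n,q)\dd|k^n|\le\int\phi\,H(x,q)\dd\mu .
\]
Thus $\mathrm dk=v\dd\mu$, where $\mu$-a.e.\ $q\cdot v_s\le H(x_s,q)$ for all rational $q$. By convexity $v_s\in\Gamma(x_s)$.
\end{proof}

\begin{lemma}\label{small}
Assume {\rm(R1)} and {\rm(R2)}. For each compact $F\subset G$ and $a>0$ there is $\eta>0$ such that $|k|^s_t\le a$ for every solution on $[s,t]$ with $x_s\in F$ and $\|y\|_{[s,t]}\le\eta$.
\end{lemma}

\begin{proof}
We may take $a\le r_F/2$. If the claim fails, there are solutions $(x^n,k^n)$ with variation greater than $a$, whose starting points converge to some $p\in F$ and whose inputs have oscillation tending to $0$. For $u\in[0,a]$ let $\tau_n(u)$ be the first time at which the variation reaches $u$. Put
\[
\xi^n(u)=x^n_{\tau_n(u)},\qquad\kappa^n(u)=k^n_{\tau_n(u)}-k^n_{\tau_n(0)} .
\]
Then $\kappa^n$ is $1$-Lipschitz, its derivative is a.e.\ a unit vector of $\Gamma(\xi^n(u))$, and $\xi^n=p+\kappa^n+o(1)$ uniformly. By \eqref{cone}, $|\kappa^n(a)|\ge a/c_F$ for large $n$. So a subsequence of $\kappa^n$ converges uniformly to a nonconstant $\kappa$. By Lemma \ref{closed}, $(p+\kappa,\kappa)$ is a solution with constant input $p$. This contradicts (R2).
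\end{proof}

\begin{lemma}\label{apriori}
Assume {\rm(R1)} and {\rm(R2)}. Let $F\subset G$ be compact and $\Lambda,a>0$. There are $\e_0,r_0,L>0$ with the following property. If $(x,k)$ is a solution on $[0,\tau]$, $\tau\le T$, with $x$ in $F$ and
\begin{equation}\label{input}
|y_t-y_s|\le\Lambda\ell(t-s)+\e_0|k|^s_t,\qquad0\le s<t\le\tau,
\end{equation}
then $|k|^s_t\le a$ whenever $t-s\le r_0$, and $|k|_\tau\le L$. Under {\rm(R3)} we also have $[(x,k)]_\ell\le L$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma \ref{small}, and choose $r_0,\e_0$ with $\Lambda\ell(r_0)+2a\e_0\le\eta$. Suppose $|k|^s_t>a$ with $t-s\le r_0$. Decreasing $t$, we may assume $|k|^s_t\le2a$. Then $\|y\|_{[s,t]}\le\eta$, a contradiction. It follows also that $|k|_\tau\le a(1+T/r_0)$.

Under (R3), make $\eta$ smaller than the threshold in that condition and take $\e_0\le1/(2c)$. Then $|k|^s_t\le2c\Lambda\ell(t-s)$ for $t-s\le r_0$. Longer intervals are covered by the bound on $|k|_\tau$. The bound for $x=y+k$ follows from \eqref{input}.
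\end{proof}

\begin{lemma}\label{stable}
Assume {\rm(R1)} and {\rm(R2)}, and let $h$ be nonexplosive with constant $R$. For each $\e>0$ there is $\eta>0$ with the following property. Suppose $(x,k)$ solves the Skorohod problem on $[0,\tau]$, $k_0=0$, and
\[
x_t=x_0+\int_0^t\bigl(b(x_s)+\sigma(x_s)\dot h_s\bigr)\dd s+e_t+k_t,\qquad\|e\|_\tau\le\eta,\quad\|x\|_\tau\le R .
\]
Suppose also that $\tau=T$ or $|x_\tau|=R$. Then $\tau=T$, and $\|(x,k)-(z,\psi)\|_T<\e$ for some $(z,\psi)\in\cZ(h)$.
\end{lemma}

\begin{proof}
Take a sequence $(x^n,k^n,\tau_n)$ of counterexamples with $\eta_n\to0$, and extend the paths as constants after $\tau_n$. The integral terms have increments $O(\sqrt{t-s})$. By Lemma \ref{small}, the $k^n$ are equicontinuous and have bounded variations. Along a subsequence, $\tau_n\to\tau$ and $(x^n,k^n)\to(z,\psi)$ uniformly. By Lemma \ref{closed}, the limit solves \eqref{skel} on $[0,\tau]$. Hence $\|z\|_T<R$, which forces $\tau_n=T$ for large $n$. So $(z,\psi)\in\cZ(h)$, a contradiction.
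\end{proof}

We turn to Brownian motion in a tube. That the conditioning produces a radial drift, which L\'evy's area does not feel, is the classical mechanism behind approximate continuity; see \cite{SV,IW,FLS}. The use of Anderson's inequality in (ii) below is in the spirit of \cite{SZ}.

\begin{lemma}\label{tube}
Let $v$ be an $(\sF_t)$-Brownian motion under a probability $\bP'$. Let $0<\delta\le1$ and $\bQ'=\bP'(\,\cdot\mid\|v\|_T<\delta)$.
\begin{itemize}
\item[\rm(i)] Under $\bQ'$ we have $v_t=B_t+\int_0^t\beta_s\dd s$, where $B$ is an $(\sF_t)$-Brownian motion, $\beta_s$ is a scalar multiple of $v_s$, and $\bE_{\bQ'}\int_0^T|\beta_s|^2\dd s\le C\delta^{-2}$.
\item[\rm(ii)] For $g\in\cH$ we have $1\le\bE_{\bQ'}\exp\bigl(\int_0^T\dot g\cdot\mathrm dv\bigr)\le\exp\bigl(\frac12\|g\|_\cH^2\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u(t,p)=\bP'(\|p+v\|_{T-t}<\delta)$. For $t<T$ and $|p|<\delta$ this function is smooth, positive and radial in $p$, and it solves $\partial_tu+\frac12\Delta u=0$. The density of $\bQ'$ on $\sF_t$ is $u(t,v_t)1_{\{\|v\|_t<\delta\}}/u(0,0)$. Girsanov's theorem gives the decomposition with $\beta_s=\nabla\log u(s,v_s)$, which is parallel to $v_s$. Under $\bQ'$,
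\[
\log u(t,v_t)-\log u(0,0)=\int_0^t\beta\cdot\mathrm dB+\frac12\int_0^t|\beta|^2\dd s .
\]
Since $u\le1$, localization gives $\frac12\bE_{\bQ'}\int_0^T|\beta|^2\dd s\le-\log u(0,0)$. This is at most $C\delta^{-2}$ by the small ball estimate.

The lower bound in (ii) follows from the symmetry $v\mapsto-v$. By the Cameron--Martin formula, the expectation equals $e^{\|g\|^2_\cH/2}\,\bP'(\|v+g\|_T<\delta)/\bP'(\|v\|_T<\delta)$. The ratio is at most $1$ by Anderson's inequality \cite{An}.
\end{proof}

We shall use a standard consequence of the Garsia--Rodemich--Rumsey lemma \cite[Appendix A]{FV}. If $M$ is a continuous process and
\begin{equation}\label{grr}
\bE e^{q\cdot(M_t-M_s)}\le e^{c^2|q|^2(t-s)/2}\ \text{ for all $q$ and $s<t$},\qquad\text{then}\quad\bE[M]_\ell\le Cc .
\end{equation}
This applies to Brownian integrals with bounded integrands. By Lemma \ref{tube}(ii) it also applies to $v$ under $\bQ'$, with $c=1$.

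Now fix a solution $(w,X,K)$ of \eqref{sde}, a control $h\in\cH$ and $R>|x_0|$. Put
\[
\bQ_\delta=\bP(\,\cdot\mid\|w-h\|_T<\delta),\qquad\tau_R=\inf\{t:|X_t|\ge R\}\wedge T,
\]
\[
N_t=\int_0^t\sigma(X_s)\circ\mathrm d(w-h)_s=X_t-x_0-\int_0^t\bigl(b(X_s)+\sigma(X_s)\dot h_s\bigr)\dd s-K_t .
\]
Let $\theta(\delta)=\delta+\omega(\delta)$, where $\omega$ is the modulus of continuity of $D\sigma$ on $B_{R+1}$. The following key estimate uses nothing about $K$ except that it is continuous, adapted and of bounded variation.

\begin{proposition}\label{key}
For small $\delta$ there are random variables $\xi_\delta\ge[w-h]_\ell$ such that $\bQ_\delta(\xi_\delta>\Lambda)\le C\Lambda^{-1/2}$ for all $\Lambda>0$ and, $\bQ_\delta$-a.s.,
\begin{align}
\|N\|_{\tau_R}&\le\theta(\delta)\,\xi_\delta\,(1+|K|_{\tau_R}),\label{key1}\\
|N_t-N_s|&\le\xi_\delta\,\ell(t-s)+C\delta|K|^s_t,\qquad0\le s<t\le\tau_R .\label{key2}
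\end{align}
\end{proposition}

\begin{proof}
Let $\bP'$ be the Cameron--Martin transform of $\bP$ under which $v=w-h$ is a Brownian motion, and let $\bQ'$ be as in Lemma \ref{tube}. With $I=\int_0^T\dot h\cdot\mathrm dv$ we have $\mathrm d\bQ_\delta/\mathrm d\bQ'=e^{-I}/\bE_{\bQ'}e^{-I}$. By Lemma \ref{tube}(ii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{transfer}
\bQ_\delta(A)\le e^{\|h\|_\cH^2}\,\bQ'(A)^{1/2}\qquad\text{for every event }A .
\end{equation}
It therefore suffices to construct $\xi_\delta$ under $\bQ'$, with $\bE_{\bQ'}\xi_\delta\le C$.

Write $D\sigma_k\sigma_j=S_{kj}+A_{kj}$, with $S$ symmetric and $A$ antisymmetric in $(k,j)$. Let $g_k$ and $f_{kj}$ be the convolutions of $\sigma_k$ and $S_{kj}$ with an even mollifier at scale $\delta$. Write $\theta=\theta(\delta)$. On $B_R$,
\[
\delta^{-1}|g-\sigma|+|Dg-D\sigma|+\delta|D^2g|+|f-S|+\delta|Df|+\delta^2|D^2f|\le C\theta .
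\]
Define the corrector
\[
\Phi(x,v)=g_k(x)v^k-\tfrac12f_{kl}(x)v^kv^l .
\]
For $|x|\le R$ and $|v|\le\delta$ we have $|\Phi|+|D_x\Phi|\le C\delta$, $|D_v\Phi|\le C$ and $|D_x^2\Phi|\le C\theta$. Moreover,
\begin{align*}
\partial_{v^j}\Phi+D_x\Phi\,\sigma_j&=g_j+(Dg_k\sigma_j-f_{kj})v^k+O(\delta\theta)=\sigma_j+A_{kj}v^k+O(\delta\theta),\\
\tfrac12D_x^2\Phi(\sigma_j,\sigma_j)+D_x\partial_{v^j}\Phi\,\sigma_j+\tfrac12\Delta_v\Phi&=Dg_j\sigma_j-\tfrac12f_{jj}+O(\theta)=\tfrac12D\sigma_j\sigma_j+O(\theta).
\end{align*}
Since $\mathrm dX=\sigma\dd v+(\tilde b+\sigma\dot h)\dd t+\mathrm dK$, It\^o's formula gives, $\bQ'$-a.s.\ on $[0,\tau_R]$,
\[
\mathrm d\Phi(X,v)=\mathrm dN+\bigl(A_{kj}(X)v^k+O(\delta\theta)\bigr)\dd v^j+O(\theta)(1+|\dot h|)\dd t+D_x\Phi\dd K .
\]
Insert $\mathrm dv=\mathrm dB+\beta\dd t$. Because $\beta$ is parallel to $v$, we have $A_{kj}v^k\beta^j=0$. Hence
\begin{equation}\label{decomp}
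N_t=\Phi(X_t,v_t)+M_t+V_t-\int_0^tD_x\Phi\dd K,\qquad t\le\tau_R .
\end{equation}
Here $M$ is an integral against $B$ with integrand $O(\delta)$, stopped at $\tau_R$, and $|\dot V|\le C\theta(1+|\dot h|+\delta|\beta|)$. In particular
\[
|V_t-V_s|\le C\theta\sqrt{t-s}\,\bigl(1+\delta\|\beta\|_{L^2}\bigr).
\]
Let $\xi_\delta$ be a large constant multiple of $1+[v]_\ell+\delta^{-1}[M]_\ell+\delta\|\beta\|_{L^2}$. By \eqref{grr} and Lemma \ref{tube}, $\bE_{\bQ'}\xi_\delta\le C$. Estimate \eqref{key1} is immediate from \eqref{decomp}. For \eqref{key2}, use
\[
|\Phi(X_t,v_t)-\Phi(X_s,v_s)|\le C|v_t-v_s|+C\delta\bigl(|N_t-N_s|+|K|^s_t+\sqrt{t-s}\bigr)
\]
in \eqref{decomp}, and absorb the term $C\delta|N_t-N_s|$ into the left side.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{main}
Assume {\rm(R1)} and {\rm(R2)}, and let $\rho$ be allowed. Let $(w,X,K)$ be any solution of \eqref{sde} and let $h\in\cH$ be nonexplosive. Then $\cZ(h)\ne\emptyset$, and for every $\e>0$,
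\[
\lim_{\delta\downarrow0}\bP\Bigl(\inf_{(z,\psi)\in\cZ(h)}\|(w,X,K)-(h,z,\psi)\|_\rho<\e\Bigm|\|w-h\|_T<\delta\Bigr)=1 .
\]
In particular, if $h$ is regular, then
\[
\lim_{\delta\downarrow0}\bP\bigl(\|X-Z(h)\|_\rho+\|K-\psi(h)\|_\rho<\e\bigm|\|w-h\|_T<\delta\bigr)=1 .
\]
Moreover, with $R$ the constant in the definition of nonexplosion,
\begin{equation}\label{rate}
\lim_{\Lambda\to\infty}\limsup_{\delta\downarrow0}\bQ_\delta\bigl(\|N\|_T>\Lambda\theta(\delta)\bigr)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\Lambda$ and work on $\{\xi_\delta\le\Lambda\}$. By \eqref{key2}, for small $\delta$ the input $X-K$ satisfies \eqref{input} on $[0,\tau_R]$, with $\Lambda+C$ in place of $\Lambda$. Lemma \ref{apriori} gives $|K|_{\tau_R}\le L$, with $L$ independent of $\delta$. By \eqref{key1},
\[
\|N\|_{\tau_R}\le\Lambda(1+L)\theta(\delta),
\]
and the right side tends to $0$. Apply Lemma \ref{stable} with $e=N$. For small $\delta$ it shows that $\tau_R=T$ and that $(X,K)$ is uniformly as close as we wish to an element of $\cZ(h)$.

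Under (R3), Lemma \ref{apriori} also bounds $[(X,K)]_\ell$, and it bounds $[(z,\psi)]_\ell$ uniformly over $\cZ(h)$. Since $[w-h]_\ell\le\Lambda$, inequality \eqref{interp} gives closeness in $\|\cdot\|_\rho$. Finally $\bQ_\delta(\xi_\delta>\Lambda)\le C\Lambda^{-1/2}$, and we let $\Lambda\to\infty$.
\end{proof}

\begin{remark}\label{rem}
The range of moduli is optimal. For $\rho=\ell$ the conclusion fails even for $X=w$, because $[w-h]_\ell\ge\sqrt2$ a.s.\ by L\'evy's theorem. Note also that the theorem produces solutions of \eqref{skel}. If \eqref{sde} has a solution, then a nonexplosive $h$ is regular as soon as \eqref{skel} has at most one solution on each $[0,t]$.
\end{remark}

\section{The support problem}\label{sec3}

\subsection{Conditions and estimates for polygonal controls}

Let $\cP\subset\cH$ be the set of piecewise linear controls. Throughout this section we assume (R1), (R2) and that every $h\in\cP$ is regular. The last assumption concerns only the autonomous equations with drift $b+\sigma q$, $q\in\R^m$. We also consider local uniqueness in law:
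\begin{itemize}
\item[(U)] For all large $R$, any two triples $(w,X,K)$ that solve \eqref{sde} up to the exit time $\tau_R$ have the same law once stopped at $\tau_R$.
\end{itemize}
For compact $G$ this is ordinary uniqueness in law of the triple.

Let $w$ be a Brownian motion, $\Delta=T/n$ and $t_i=i\Delta$. Let $\lfloor t\rfloor$ be the last grid point not exceeding $t$, and let $w^n$ interpolate $w$ linearly on the grid. By Lemma \ref{stable}, applied with $e=\int\sigma(x)(\dot h'-\dot h)\dd s$, the map $(Z,\psi)$ is continuous on $\cP$ for the norm of $\cH$. By regularity, its restriction to $[0,t_i]$ depends only on the control up to time $t_i$.

Fix $R>|x_0|$ and put $\tau_n=\inf\{t:|Z_t(w^n)|\ge R\}\wedge T$. Let $(X^n,K^n)$ be $(Z(w^n),\psi(w^n))$ stopped at $\tau_n$. Its restriction to $[0,t_i]$ is $\sF_{t_i}$-measurable, so we may define
\[
M^n_t=\int_0^t\sigma(X^n_{\lfloor s\rfloor})\dd w_s .
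\]
We call a sequence $\zeta_n$ \emph{bounded in probability} if $\lim_{L\to\infty}\limsup_n\bP(\zeta_n>L)=0$.

\begin{lemma}\label{wz}
The sequence $(X^n,K^n)$ is tight for the uniform topology, and $|K^n|_T$ is bounded in probability. Under {\rm(R3)}, so is $[(X^n,K^n)]_\ell$. Moreover,
\begin{equation}\label{wzeq}
\sup_{t\le T}\Bigl|X^n_t-x_0-M^n_{t\wedge\tau_n}-\int_0^{t\wedge\tau_n}\tilde b(X^n_s)\dd s-K^n_t\Bigr|\to0\quad\text{in probability.}
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
W_i=w_{t_{i+1}}-w_{t_i},\quad a_i=|W_i|,\quad a^*=\max_ia_i,\quad p_i=X^n_{t_i},\quad\kappa_i=|K^n|^{t_i}_{t_{i+1}},
\]
and $N^n_t=\int_0^t\sigma(X^n)\dd w^n$ for $t\le\tau_n$. Since $a^*\to0$ a.s., we may work on $\{a^*\le1\}$.

Let $s\in[t_i,t_{i+1}]\subset[0,\tau_n]$. The equation gives $|X^n_s-p_i|\le C(a_i+\Delta)+\kappa_i$. Inserting this bound into the equation again,
\[
X^n_s=p_i+\sigma(p_i)W_i\,\frac{s-t_i}\Delta+O(a_i^2+\Delta+\kappa_i).
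\]
Use the Lipschitz property of $\sigma$ for the error term and Taylor's formula for the main term. Integrating against $w^n$, we get
\[
N^n_{t_{i+1}}-N^n_{t_i}=\sigma(p_i)W_i+\tfrac12D\sigma_k\sigma_j(p_i)W_i^kW_i^j+O\bigl(a^*(\Delta+\kappa_i)+\theta_na_i^2\bigr).
\]
Here $\theta_n=a^*+\omega(Ca^*)\to0$ a.s., with $\omega$ the modulus of continuity of $D\sigma$ on a fixed larger ball.

The partial sums over $i$ of $D\sigma_k\sigma_j(p_i)(W_i^kW_i^j-\delta^{kj}\Delta)$ and of $a_i^2-m\Delta$ are martingales with second moments $O(\Delta)$. By Doob's inequality, both are bounded in absolute value by $\zeta_n\sqrt\Delta$, where $\bE\zeta_n^2\le C$. So for grid points $s<t\le\tau_n$,
\begin{equation}\label{grid}
N^n_t-N^n_s=M^n_t-M^n_s+\frac12\int_s^tD\sigma_j\sigma_j(X^n_{\lfloor u\rfloor})\dd u+O\bigl(\theta_n(t-s)+a^*|K^n|^s_t+\zeta_n\sqrt\Delta\bigr).
\end{equation}
If $s<t\le\tau_n$ lie in one cell, then, since $\ell(r)/r$ is decreasing,
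\begin{equation}\label{cell}
|N^n_t-N^n_s|\le Ca^*(t-s)/\Delta\le C[w]_\ell\,\ell(t-s).
\end{equation}
An arbitrary interval splits into full cells and at most two partial ones, and $\sqrt\Delta\le\ell(t-s)$ if it contains a full cell. Therefore
\[
|N^n_t-N^n_s|\le C\bigl(1+[w]_\ell+[M^n]_\ell+\zeta_n\bigr)\ell(t-s)+Ca^*|K^n|^s_t,\qquad s<t\le\tau_n .
\]
By \eqref{grr}, the coefficient of $\ell(t-s)$ has bounded expectation. The input $X^n-K^n$ satisfies the same bound, as $b$ is bounded on $B_R$. Lemma \ref{apriori} now gives tightness and the two bounds in probability. Finally \eqref{wzeq} follows from \eqref{grid}, \eqref{cell}, tightness, and the uniform continuity of $D\sigma_j\sigma_j$ on $B_R$.
\end{proof}

\subsection{Support theorem}

For regular $h$ put $\Theta(h)=(h,Z(h),\psi(h))$. Let $\rho$ be allowed, and let $\sS_\rho$ be the closure of $\Theta(\cP)$ in $\W_\rho$. Every solution of \eqref{sde} lies a.s.\ in $\W_\rho$. This is clear for $\rho\equiv1$. Under (R3) it follows from Lemma \ref{apriori}, because the input has finite seminorm $[\,\cdot\,]_\ell$ by \eqref{grr} and localization.

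\begin{theorem}\label{support}
Assume {\rm(R1)} and {\rm(R2)}, let every $h\in\cP$ be regular, and let $\rho$ be allowed.
\begin{itemize}
\item[\rm(i)] For every solution of \eqref{sde}, the support of $(w,X,K)$ in $\W_\rho$ contains $\Theta(h)$ for each regular $h\in\cH$. In particular it contains $\sS_\rho$.
\item[\rm(ii)] If {\rm(U)} holds, this support equals $\sS_\rho$.
\item[\rm(iii)] If $G$ is compact, there is a solution whose support equals $\sS_\rho$, whether or not {\rm(U)} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Tubes around Cameron--Martin paths have positive probability, so (i) follows from Theorem \ref{main}.

For the opposite inclusion we pass to a weak limit, as in \cite{ES}. Note that $[w^n]_\ell\le3[w]_\ell$. Consider the vector formed by $w$, $w^n$, $X^n$, $K^n$, $M^n$, $\tau_n$ and $|K^n|_T$, together with $[(w^n,X^n,K^n)]_\ell$ if (R3) holds. Regard the last two entries as elements of $[0,\infty]$. By Lemma \ref{wz} and \eqref{grr}, a subsequence converges in law, and the limits of those two entries are a.s.\ finite. By Skorohod's representation theorem we may assume that the convergence is almost sure. Let $(\bar w,\bar X,\bar K,\bar M,\bar\tau)$ be the limit of $(w^n,X^n,K^n,M^n,\tau_n)$. By \eqref{interp},
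\begin{equation}\label{conv}
(w^n,X^n,K^n)\to(\bar w,\bar X,\bar K)\quad\text{in }\W_\rho .
\end{equation}

Before the limit, $(w,X^n,K^n)$ on $[0,s]$ is independent of the increments of $w$ after time $s+\Delta$. So $\bar w$ is a Brownian motion for the filtration generated by $(\bar w,\bar X,\bar K)$. The integrands of $M^n$ are bounded, and $X^n$ is tight. Hence Riemann sums on a fixed fine grid approximate $M^n$ in $L^2$, uniformly for large $n$, and it follows that $\bar M=\int\sigma(\bar X)\dd\bar w$. By \eqref{wzeq} and Lemma \ref{closed}, $(\bar w,\bar X,\bar K)$ solves \eqref{sde} on $[0,\bar\tau]$. Since $\bar\tau=T$ or $|\bar X_{\bar\tau}|=R$, it is a solution up to its exit time $\tau_R$.

On $\{\|\bar X\|_T<R\}$ we have $\tau_n=T$ for large $n$, so that $(w^n,X^n,K^n)=\Theta(w^n)$. By \eqref{conv},
\[
\bP\bigl((\bar w,\bar X,\bar K)\notin\sS_\rho,\ \|\bar X\|_T<R\bigr)=0 .
\]
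Under (U) the same holds for any given solution and all large $R$. Letting $R\to\infty$ and using (i) proves (ii). If $G$ is compact, choose $R$ with $G$ inside the interior of $B_R$. Then $(\bar w,\bar X,\bar K)$ is a solution on $[0,T]$ that lies a.s.\ in $\sS_\rho$. With (i) this proves (iii).
\end{proof}

\section{Applications}\label{sec4}

In Sections \ref{normal} and \ref{oblique} we take $\sigma\in C_b^2$ and $b\in C^1_b$, so that $\tilde b$ is Lipschitz. Note that under (R3) the solutions of \eqref{skel} are absolutely continuous, since their inputs are.

\subsection{Normal reflection}\label{normal}

Let $G=\bar D$ for a domain $D$. For $p\in\partial D$ let $\cN_p$ be the set of unit vectors $\nu$ such that, for some $r>0$, the open ball with centre $p-r\nu$ and radius $r$ misses $D$. Assume the exterior sphere inequality
\begin{equation}\label{H1}
(q-p)\cdot\nu+c_0|q-p|^2\ge0\qquad\text{for all }p\in\partial D,\ q\in\bar D,\ \nu\in\cN_p .
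\end{equation}
This is condition (H$_1$) of \cite{RW}, and it follows from Saisho's condition (A). Put $\Gamma(p)=\{0\}\cup\R_+\cN_p$ on $\partial D$ and $\Gamma(p)=\{0\}$ in $D$. A unit vector belongs to $\cN_p$ exactly when it satisfies \eqref{H1} with some constant. So the cones are convex, and their graph is closed. Condition (H$_2$) of \cite{RW} and Saisho's condition (B) each imply (R1).

\begin{proposition}\label{nprop}
Assume \eqref{H1}. Then {\rm(R2)} holds, and {\rm(R1)} implies {\rm(R3)}. If $\Gamma(p)$ contains a line, then \eqref{sde} with $\sigma=\mathrm{Id}$, $b=0$ and $x_0=p$ has no solution.
\end{proposition}

\begin{proof}
For a solution of the Skorohod problem on $[s,t]$ and $u\in[s,t]$, integration by parts and \eqref{H1} give
\begin{align*}
|x_u-x_s|^2&=|y_u-y_s|^2+2\int_s^u(x_r-x_s+y_u-y_r)\cdot\mathrm dk_r\\
&\le Y^2+2Y|k|^s_t+2c_0\int_s^u|x_r-x_s|^2\dd|k|_r,
\end{align*}
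where $Y=\|y\|_{[s,t]}$. For $Y=0$, Gronwall's lemma gives (R2).

Assume (R1), let $x_s\in F$ and put $\Xi=\sup_u|x_u-x_s|$. If $Y$ is small, then Lemma \ref{small} gives $4c_0|k|^s_t\le1$ and $\Xi\le r_F$. By \eqref{cone}, $|k|^s_t\le c_F(\Xi+Y)$. Hence $\Xi^2\le2Y^2+4c_FY(\Xi+Y)$. So $\Xi\le CY$, and (R3) follows.

Now let $\pm\nu\in\cN_p$ and suppose that $X=p+w+K$ is a solution. By \eqref{H1}, the process $U=\nu\cdot(X-p)$ satisfies $|U|\le c_0|X-p|^2$. Let $\tau>0$ be the first time at which $|K|_t$ or $|X_t-p|$ reaches $\e$, where $4c_0\e\le1$. Put $\mu(t)=\bE\|X-p\|^2_{t\wedge\tau}$. It\^o's formula, \eqref{H1} and the Burkholder--Davis--Gundy inequality give
\[
\mu(t)\le C\sqrt{t\mu(t)}+td+2c_0\e\,\mu(t).
\]
So $\mu(t)\le C_1t$, with $C_1$ independent of $\e$. It\^o's formula for $U^2$ then gives
\[
\bE(t\wedge\tau)\le\bE U_{t\wedge\tau}^2+2\e\,\bE\|U\|_{t\wedge\tau}\le(c_0^2\e^2+2c_0\e)C_1t .
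\]
Dividing by $t$ and letting $t\downarrow0$ yields a contradiction when $\e$ is small.
\end{proof}

\begin{corollary}\label{ncor}
Assume \eqref{H1} and {\rm(R1)}. The latter holds if normally reflected Brownian motion can be started from every boundary point. Suppose that \eqref{sde} has a solution. Then every $h\in\cH$ is regular and {\rm(U)} holds. So Theorems \ref{main} and \ref{support}{\rm(ii)} apply for every weak modulus.
\end{corollary}

\begin{proof}
Let $(z,\psi)$ solve \eqref{skel}, with input $y$. At a.e.\ time with $\dot\psi\ne0$, inequality \eqref{H1} applied on both sides of that time gives $\dot z\cdot\dot\psi=0$. Hence $|\dot\psi|\le|\dot y|$, and $h$ is nonexplosive. For two solutions, \eqref{H1} gives
\[
\mathrm d|z-z'|^2\le|z-z'|^2\bigl(C(1+|\dot h|)\dd t+2c_0\dd|\psi|+2c_0\dd|\psi'|\bigr),
\]
so they coincide. By Remark \ref{rem}, $h$ is regular. In the same way, It\^o's formula for $e^{-2c_0(|K|_t+|K'|_t)}|X_t-X'_t|^2$ gives pathwise uniqueness up to $\tau_R$. The Yamada--Watanabe argument then gives (U).
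\end{proof}

This contains Theorems 2.1 and 3.1 of \cite{RW} and the support theorem of \cite{A2} under (A) and (B).

\subsection{Oblique reflection}\label{oblique}

Let $g_1,\dots,g_N$ be $C^1$ functions and $\gamma_1,\dots,\gamma_N$ continuous vector fields. Put
\[
G=\{g_1\ge0,\dots,g_N\ge0\},\qquad I(p)=\{i:g_i(p)=0\},\qquad r_{ij}(p)=Dg_i(p)\cdot\gamma_j(p),
\]
and let $\Gamma(p)$ be the convex cone generated by the $\gamma_i(p)$, $i\in I(p)$. Consider two conditions, each required at all $p\in G$.
\begin{itemize}
\item[(S)] No principal submatrix of $(r_{ij}(p))_{i,j\in I(p)}$ annihilates a nonzero vector with nonnegative entries.
\item[(HR)] There are $c_i>0$ such that $c_ir_{ii}(p)>\sum_{j\in I(p)\setminus\{i\}}c_j|r_{ij}(p)|$ for all $i\in I(p)$.
\end{itemize}
The Harrison--Reiman type condition (HR) implies (S). So does the completely-$\mathcal S$ condition, which is invariant under transposition \cite{ReW}. Oscillation inequalities under the completely-$\mathcal S$ condition go back to \cite{BE}; see also \cite{KW}.

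\begin{proposition}\label{oprop}
Under {\rm(S)}, the graph of $\Gamma$ is closed and {\rm(R1)--(R3)} hold. If {\rm(HR)} holds and the $\gamma_i$ are Lipschitz, then for every $h\in\cH$ equation \eqref{skel} has at most one solution on each $[0,t]$.
\end{proposition}

\begin{proof}
Fix $p\in G$. For $q$ near $p$ we have $I(q)\subset I(p)$. By (S) and continuity, $|\sum_{i\in I(p)}\lambda_i\gamma_i(q)|$ is comparable to $\sum_i\lambda_i$ for $\lambda\ge0$. So the graph is closed and (R1) holds.

Suppose (R3) fails. After shortening the intervals, we obtain solutions with starting points $p_n\to p$, variations $a_n\downarrow0$, and inputs of oscillation $o(a_n)$. Reparametrize by the variation as in Lemma \ref{small}, and rescale. This gives, uniformly in $u\in[0,1]$,
\[
\xi^n(u)=p_n+a_n\kappa^n(u)+o(a_n),\qquad\dot\kappa^n=\sum_{i\in I(p)}\lambda_i^n\gamma_i(\xi^n).
\]
The $\lambda_i^n\ge0$ are measurable, $\lambda^n_ig_i(\xi^n)=0$, and $C^{-1}\le\sum_i\lambda_i^n\le C$. Pass to a subsequence along which $\lambda^n\to\lambda$ weakly in $L^2$ and $g_i(p_n)/a_n\to\alpha_i\in[0,\infty]$. Then $\kappa^n\to\kappa=\sum_i\gamma_i(p)\int_0^\cdot\lambda_i$ uniformly, and $\sum_i\lambda_i\ge C^{-1}$ a.e.

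If $\alpha_i=\infty$, then $\lambda_i=0$. Otherwise $g_i(\xi^n)/a_n$ converges uniformly to $z_i=\alpha_i+Dg_i(p)\cdot\kappa\ge0$, and $\int_0^1z_i\lambda_i=0$. A Lipschitz function has zero derivative a.e.\ on its zero set. So for a.e.\ $u$ we have $\sum_jr_{ij}(p)\lambda_j(u)=0$ for all $i$ with $\lambda_i(u)>0$. This contradicts (S).

Now assume (HR). Let two solutions $z,z'$ of \eqref{skel} agree up to time $s$, and put $p=z_s$ and $I=I(p)$. Just after $s$ we have $\dot\psi=\sum_{i\in I}\lambda_i\gamma_i(z)$, where the $\lambda_i\ge0$ are integrable and $\lambda_ig_i(z)=0$. The same holds for $z'$ with coefficients $\lambda_i'$. Let $A(q)$ be the matrix whose columns are the $\gamma_i(q)$, $i\in I$, followed by a basis of $\bigcap_{i\in I}\ker Dg_i(p)$. By (HR) it is invertible near $p$. Then $u=A(z)^{-1}(z-z')$ satisfies
\[
\dot u=(\lambda-\lambda',0)+O(\mu|u|)
\]
for an integrable function $\mu\ge0$. Put $c_i=1$ for the added columns and $V=\max_i|u_i|/c_i$. If $i\in I$ and $u_i=c_iV>0$, then (HR) gives
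\[
g_i(z)-g_i(z')=\sum_{j\in I}r_{ij}(p)u_j+o(1)V>0,
\]
where $o(1)$ is small when $z,z'$ are near $p$. So $g_i(z)>0$ and $\lambda_i=0$. In the same way, $u_i=-c_iV<0$ forces $\lambda'_i=0$. Hence $\dot V\le C\mu V$ a.e., and $z=z'$ just after $s$.
\end{proof}

Dupuis and Ishii \cite{DI93} proved that the reflected It\^o equation with Lipschitz coefficients has a unique strong solution from every starting point, for two classes of bounded domains. In the first, there is one $C^2$ direction field satisfying a uniform exterior cone condition. In the second, the domain is a finite intersection of $C^1$ domains with Lipschitz directions, subject to a compatibility condition at the corners. In both classes the cones are pointed.

\begin{corollary}
For both classes of \cite{DI93}, Theorems \ref{main} and \ref{support}{\rm(ii)} apply with $\rho\equiv1$, and every $h\in\cP$ is regular. For the second class under {\rm(HR)}, every $h\in\cH$ is regular and both theorems apply for every weak modulus.
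\end{corollary}

\begin{proof}
The quoted result gives (U). With zero coefficients it gives (R2). With zero diffusion coefficient and drift $b+\sigma q$, used on each linear piece, it gives regularity of $h\in\cP$. The last assertion follows from Proposition \ref{oprop} and Remark \ref{rem}.
\end{proof}

\begin{remark}
Suppose that (R1) holds and that the Skorohod map is defined for all continuous inputs and is Lipschitz in the uniform norm, as in \cite{HR,DI91}. Comparison with a constant input and \eqref{cone} give (R3). The usual contraction argument gives (U) and regularity of all $h\in\cH$. By Gronwall's lemma, $\|X-Z(h)\|_T\le C\|N\|_T$. So by \eqref{rate}, $\|X-Z(h)\|_T$ is of order at most $\delta$ in conditional probability. This order is already attained by $X=w$.
\end{remark}

\subsection{A maximum principle}

The following extends \cite[Theorem 4.1]{RW} to oblique reflection.

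\begin{corollary}
Under the hypotheses of Theorem \ref{support}{\rm(ii)}, let $(w,X,K)$ be a solution and let $G_0$ be the closure of $\{Z_t(h):h\in\cP,\ t\le T\}$. Let $u$ be upper semicontinuous on $G$ and let $u(X)$ be a local submartingale. If $u(x_0)=\max_{G_0}u$, then $u$ is constant on $G_0$.
\end{corollary}

\begin{proof}
The process $X$ stays in $G_0$, so $u(X_t)\le u(x_0)$. The submartingale property forces $u(X_t)=u(x_0)$ a.s.\ for each $t$. So the closed set $\{u\ge u(x_0)\}$ contains the support of $X_t$, and this support contains every $Z_t(h)$.
\end{proof}

\section{Counterexamples}\label{sec5}

In each example $\sigma$ is constant and $b$ is a polynomial. In the first four the equation is well posed from the given starting point.

\begin{example}[(R1) fails at a single point]
Consider normally reflected Brownian motion in the crescent
\[
D=\{z\in\mathbb C:|z-i|<1,\ |z-i/2|>1/2\},\qquad x_0=3i/2 .
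\]
Inequality \eqref{H1} holds, and (R1) fails only at $0$. The boundary is smooth elsewhere, so there is a unique solution up to the time $\zeta$ at which it approaches $0$.

The map $1/z$ sends $D$ conformally onto the strip $\{-1<\operatorname{Im}<-1/2\}$. Hence $M=\operatorname{Re}(1/X)$ is a local martingale, with $\mathrm d\langle M\rangle=|X|^{-4}\dd t$ and $|X|^{-2}\le1+M^2$. If $\zeta<\infty$, then $M$ is unbounded and $\langle M\rangle_\zeta=\infty$. Writing $M$ as a time change of a Brownian motion $B$, we would get
\[
\zeta\ge\int_0^\infty(1+B_u^2)^{-2}\dd u=\infty
\]
by recurrence. So $X$ exists for all time and never visits $0$. It therefore meets the imaginary axis only in $[i,2i]$.

Let $z_t=\frac{3i}4(1+e^{2\pi it/T})$ and $h=z-x_0$. The path $z$ lies in $\bar D$, so $(z,0)$ solves \eqref{skel}. By \eqref{H1} and Gronwall's lemma, $h$ is regular. On $[T/4,3T/4]$ the real part of $z$ goes from $-3/4$ to $3/4$ while $\operatorname{Im}z\le3/4$. Hence $\bP(\|X-Z(h)\|_T<1/4)=0$. Both approximate continuity and Theorem \ref{support}(i) fail. In particular, (H$_2$) in \cite{RW} and (B) in \cite{A2} cannot simply be deleted.
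\end{example}

\begin{example}[(R2) fails]
Let $T=2$ and $G=\{x_2\ge0\}\subset\R^3$, with reflection along $(1,x_3^4,0)$. Take $\sigma=(0,1,0)$, $b=(0,2x_3,1)$ and $x_0=(0,1,-1)$. Then $X^3_t=t-1$ and
\[
X^2_t=(t-1)^2+w_t+L_t,\qquad\mathrm dL_t=(t-1)^4\dd X^1_t .
\]
So $X^2$ is the one-dimensional reflection of $(t-1)^2+w_t$. A.s.\ $X^2_1>0$, so $X^1=\int(t-1)^{-4}\dd L_t$ is finite and the solution exists and is unique. The control $h=0$ is regular, with $Z^1(h)\equiv0$.

On $\{\|w\|_T<\delta\}$ the process $L$ grows only when $(t-1)^2\le\delta$. Therefore
\[
X^1_T\ge\delta^{-2}L_T\ge\delta^{-2}\sup_{|t-1|\le\delta}(-w_t)-1 .
\]
The event $\{\sup_{|t-1|\le\delta}|w_t|<2\delta^2\}$ has probability at most $Ce^{-c\delta^{-3}}$, while the tube has probability at least $e^{-C\delta^{-2}}$. By symmetry, $\liminf_{\delta\downarrow0}\bQ_\delta(X^1_T\ge1)\ge1/2$. Approximate continuity fails.
\end{example}

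\begin{example}[No deterministic limit without regularity]\label{quad}
Let $G=\R_+^2$, with directions $(1,9)$ on $\{x_1=0\}$ and $(9,1)$ on $\{x_2=0\}$. Take $\sigma=\mathrm{Id}$, $b=(-1,-1)$, $x_0=0$ and $h=0$. Conditions (R1)--(R3) hold. The reflection matrix is completely-$\mathcal S$, so a solution exists and is unique in law \cite{TW}. With $L^i$ the pushing process on the $i$th face,
\[
X^1_t=w^1_t-t+L^1_t+9L^2_t,\qquad X^2_t=w^2_t-t+9L^1_t+L^2_t .
\]
Let $A$ be the event that $|w_t-\frac t{4\delta}(-1,1)|\le\delta/400$ for all $t\le\delta^2$. By scaling, $\bP(A)$ is a positive constant. On $A$ we have $\|w\|_{\delta^2}\le\delta/2$. For the function $u$ in the proof of Lemma \ref{tube}, the parabolic Harnack inequality gives $u(\delta^2,p)\ge c\,u(2\delta^2,0)\ge c\,u(0,0)$ when $|p|\le\delta/2$. By the Markov property, $\bQ_\delta(A)\ge c'>0$ for small $\delta$.

On $A$, at time $\delta^2$, we have $L^2\le\delta/400+\delta^2$ and $L^1\ge\delta/4-\delta/400-9L^2$. So $L^1-L^2\ge\delta/5$ for small $\delta$. Inside the tube, and as long as $L^2$ stays constant,
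\[
X^2-X^1=w^2-w^1+8(L^1-L^2)\ge\bigl(\tfrac85-\sqrt2\bigr)\delta>0 .
\]
Hence $L^2$ never grows again. Then $L^1_T\ge T-O(\delta)$, and so $X^2_T-X^1_T\ge8T-O(\delta)$. Exchanging the coordinates, $X_T^1-X_T^2\ge8T-O(\delta)$ also has conditional probability at least $c'$. The conditioned process has no deterministic limit, so the set $\cZ(h)$ in Theorem \ref{main} cannot be replaced by one of its elements.
\end{example}

\begin{example}[A controlled trajectory outside the support]
Let $G=\R_+^2\times\R^2$, with the directions of Example \ref{quad} acting on the first two coordinates. Take $\sigma=(0,0,1,0)$, $b=(-x_4^2,\ x_3^2-x_4^2,\ 0,\ 1)$ and $x_0=0$. Then
\[
X^1_t=-\tfrac13t^3+L^1_t+9L^2_t,\qquad X^2_t=\int_0^tw_s^2\dd s-\tfrac13t^3+9L^1_t+L^2_t .
\]
Since $\int_0^1w^2\ge(\int_0^1w)^2$, scaling gives $\bP(\int_0^rw^2\le8r^3)\le C\sqrt r$. By the Borel--Cantelli lemma along $r=2^{-n}$, a.s.\ $\int_0^tw^2>t^3$ for all small $t>0$. So $L^2=0$ on an initial interval. As long as $L^2=0$, we have $L^1_t=t^3/3$, $X^1_t=0$ and $X^2_t>0$ for $t>0$. Thus the solution is unique and $X^1\equiv0$.

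For $h=0$, however, pushing only on the second face gives a solution of \eqref{skel} with $z^1_t=8t^3/3$. It is not in the support.
\end{example}

\begin{example}[(U) fails]
Let $G=\{x_1\ge0\}\subset\R^3$, with reflection along $(1,0,f(x_2,x_3))$ for a bounded continuous $f$. Conditions (R1)--(R3) hold by Proposition \ref{oprop}. With $\sigma=(0,1,0)$, $b=(-1,0,0)$ and $x_0=0$, the equation reduces to
\[
X^1\equiv0,\qquad X^2=w,\qquad\dot X^3=f(w,X^3).
\]
Let $J_n=[2^{-n-1},2^{-n}]$. Let $\chi_n:\R\to[0,1]$ be Lipschitz, equal to $1$ on $J_n$, and zero outside $[0.45\cdot2^{-n},1.1\cdot2^{-n}]$. Put
\[
\phi_n(x)=\bigl(2(-1)^n\sin(\lfloor n/2\rfloor x)-1\bigr)^+,\qquad f(x,y)=\sum_{n\ge2}n^22^{-n}\phi_n(x)\chi_n(y),
\]
where $\lfloor n/2\rfloor$ is the integer part.

Suppose a solution of $\dot y=f(h,y)$, $y_0=0$, leaves $0$. For all large $n$ it crosses $[0.6\cdot2^{-n},0.8\cdot2^{-n}]$, where only $\chi_n$ is nonzero. So there are times $s_n$, decreasing in $n$, with $\phi_n(h_{s_n})>0$. Then $|h_{s_{2j}}-h_{s_{2j+1}}|\ge1/j$ for all large $j$, which is impossible for $h\in\cH$. Thus every $h\in\cH$ is regular, with $Z^3(h)\equiv0$.

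Now let $Y^N$ solve $\dot Y=f(w,Y)$ with $Y_0=2^{-N}$. As $N\to\infty$ these decrease to an adapted solution $Y$ with $Y_0=0$. The process $Y^N$ has crossed $J_n$ once $\int\phi_n(w_s)\dd s$ has grown by $n^{-2}$ since it entered $J_n$. By scaling and periodicity this takes mean time at most $Cn^{-2}$, from any position of $w$. Hence $\bP(Y^N_T<2^{-n})\le C/(nT)$ for all $N$, and so $Y_T>0$ a.s. This gives a solution of \eqref{sde} that a.s.\ lies outside $\sS_\rho$.
\end{example}

When a control is not regular, Theorem \ref{main} confines the conditioned process to $\cZ(h)$. We do not know which elements of $\cZ(h)$ are selected in general.

\begin{thebibliography}{99}\small
\bibitem{A1} S. Aida, Wong--Zakai approximation of solutions to reflecting stochastic differential equations on domains in Euclidean spaces II, arXiv:1401.2523.
\bibitem{A2} S. Aida, Rough differential equations containing path-dependent bounded variation terms, \emph{J. Theoret. Probab.} (2024), doi:10.1007/s10959-024-01319-3; arXiv:1608.03083.
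\bibitem{AS} S. Aida and K. Sasaki, Wong--Zakai approximation of solutions to reflecting stochastic differential equations on domains in Euclidean spaces, \emph{Stochastic Process. Appl.} 123 (2013), 3800--3827.
\bibitem{An} T. W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, \emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.
\bibitem{BGL} G. Ben Arous, M. Gradinaru and M. Ledoux, H\"older norms and the support theorem for diffusions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994), 415--436.
\bibitem{BE} A. Bernard and A. El Kharroubi, R\'egulations d\'eterministes et stochastiques dans le premier orthant de $\R^n$, \emph{Stochastics Stochastics Rep.} 34 (1991), 149--167.
\bibitem{Co} C. Costantini, The Skorohod oblique reflection problem in domains with corners and application to stochastic differential equations, \emph{Probab. Theory Related Fields} 91 (1992), 43--70.
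\bibitem{DP} H. Doss and P. Priouret, Support d'un processus de r\'eflexion, \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 327--345.
\bibitem{DI91} P. Dupuis and H. Ishii, On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications, \emph{Stochastics Stochastics Rep.} 35 (1991), 31--62.
\bibitem{DI93} P. Dupuis and H. Ishii, SDEs with oblique reflection on nonsmooth domains, \emph{Ann. Probab.} 21 (1993), 554--580; Correction, 36 (2008), 1992--1997.
\bibitem{ES} L. C. Evans and D. W. Stroock, An approximation scheme for reflected stochastic differential equations, \emph{Stochastic Process. Appl.} 121 (2011), 1464--1491.
\bibitem{FLS} P. Friz, T. Lyons and D. Stroock, L\'evy's area under conditioning, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 89--101.
\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge Univ. Press, 2010.
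\bibitem{HR} J. M. Harrison and M. I. Reiman, Reflected Brownian motion on an orthant, \emph{Ann. Probab.} 9 (1981), 302--308.
\bibitem{IW} N. Ikeda and S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.
\bibitem{KW} W. Kang and R. J. Williams, An invariance principle for semimartingale reflecting Brownian motions in domains with piecewise smooth boundaries, \emph{Ann. Appl. Probab.} 17 (2007), 741--779.
\bibitem{LS} P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, \emph{Comm. Pure Appl. Math.} 37 (1984), 511--537.
\bibitem{MS} A. Millet and M. Sanz-Sol\'e, A simple proof of the support theorem for diffusion processes, \emph{S\'eminaire de Probabilit\'es XXVIII}, Lecture Notes in Math. 1583, Springer, 1994, 36--48.
\bibitem{ReW} M. I. Reiman and R. J. Williams, A boundary property of semimartingale reflecting Brownian motions, \emph{Probab. Theory Related Fields} 77 (1988), 87--97.
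\bibitem{RW} J. Ren and J. Wu, On approximate continuity and the support of reflected stochastic differential equations, \emph{Ann. Probab.} 44 (2016), 2064--2116.
\bibitem{RX} J. Ren and S. Xu, Support theorem for stochastic variational inequalities, arXiv:1005.3136.
\bibitem{Sa} Y. Saisho, Stochastic differential equations for multi-dimensional domain with reflecting boundary, \emph{Probab. Theory Related Fields} 74 (1987), 455--477.
\bibitem{SZ} L. A. Shepp and O. Zeitouni, A note on conditional exponential moments and Onsager--Machlup functionals, \emph{Ann. Probab.} 20 (1992), 652--654.
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, On the support of diffusion processes with applications to the strong maximum principle, \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} III (1972), 333--359.
\bibitem{TW} L. M. Taylor and R. J. Williams, Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant, \emph{Probab. Theory Related Fields} 96 (1993), 283--317.
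\bibitem{Zh} T. Zhang, Strong convergence of Wong--Zakai approximations of reflected SDEs in a multidimensional general domain, arXiv:1304.6629.
\end{thebibliography}

\end{document}
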